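\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\Art}{\mathrm{Art}_{\R}}
\newcommand{\Def}{\mathit{Def}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}[1]{\llbracket #1\rrbracket}

\title{Obstructions to deforming generalized complex branes:\\ a direct argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collier proved that a (rank 1) generalized complex brane $\B$ with locally trivializable deformations is unobstructed when its Lie algebroid cohomology group $H^2(\B)$ is zero. We give a short proof which applies to every brane. A deformation is represented by one global section of $TX\oplus T^{\vee}X$, and the error made in lifting this section through a small extension is a Lie algebroid 2-cocycle. No local normal forms, descent theory or differential graded Lie algebras are needed.
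\end{abstract}

\section{Introduction}

A compact complex submanifold $Z$ of a complex manifold has unobstructed deformations if the first cohomology group of its normal bundle vanishes. The formal part of Kodaira's argument \cite{K} goes one order at a time: extend a given deformation arbitrarily, check that the resulting error is a cocycle, and remove the error using a primitive. In this paper we carry out these three steps for branes on a generalized complex (GC) manifold $(X,\J)$.

A GC brane $\B$ is a submanifold carrying a Hermitian line bundle with connection, subject to a compatibility condition with $\J$. Examples include complex submanifolds with holomorphic line bundles, and the Lagrangian and coisotropic branes of symplectic geometry. Each brane has a complex Lie algebroid $l$ \cite{G,KL}, whose cohomology is written $H^{\bullet}(\B)$. Koerber and Martucci \cite{KM} described first order deformations in terms of $H^1(\B)$, and asked for a cohomological description of the higher obstructions. Collier \cite{Co} defined a functor $\Def_{\B}$ of formal deformations on the category $\Art$ of local Artin $\R$-algebras with residue field $\R$. We prove the following about his functor.

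\begin{theorem}\label{main}
Let $\B$ be any GC brane on a GC manifold. If $H^2(\B)=0$, then $\Def_{\B}$ is unobstructed: every surjection $A\to\bar A$ in $\Art$ induces a surjection $\Def_{\B}(A)\to\Def_{\B}(\bar A)$.
\end{theorem}

This is \cite[Theorem 4]{Co} with one hypothesis removed. There the deformations of $\B$ are required to be \emph{locally trivializable}, that is, locally induced by symmetries of $\J$, and the general case is left open. Collier verifies this hypothesis for leaf-wise Lagrangian branes by means of a local normal form. He then glues the local symmetries by descent, encodes the result in the Thom--Whitney totalization of a bisemicosimplicial differential graded Lie algebra (DGLA), and embeds the second cohomology of this DGLA in $H^2(\B)$.

We bypass all of these steps, and in particular we do not construct the DGLA. Symmetries of $\J$ produce a given deformation at best locally, but symmetries of the Courant algebroid $TX\oplus T^{\vee}X$ always produce it globally. The problem is therefore to lift solutions of a single equation $Q_s=0$ for a section $s$ of this bundle. The key point is Proposition \ref{cocycle}: for an arbitrary lift, the integrability of the transformed GC structure is, term by term, the cocycle condition for the error.

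The same formulas quickly recover the description of first order deformations.

\begin{theorem}[{\cite{KM}, \cite[Theorem 3]{Co}}]\label{tangent}
For any GC brane, $\Def_{\B}(\R[\epsilon]/(\epsilon^2))$ is naturally identified with $H^1(\B)$.
\end{theorem}

Several ingredients below are due to Collier: the definition of $\Def_{\B}$, the device of testing compatibility by moving $\J$ while the brane stays fixed, the partition of unity argument in Lemma \ref{global}, and the first order calculations behind Lemma \ref{linear} and Theorem \ref{tangent}. We include proofs of what we use. The order-by-order method is classical, and Keller and Waldmann \cite{KW} used it to place the obstructions for Dirac structures in Lie algebroid cohomology. For related results in special geometries, see Bandiera and Manetti \cite{BM} on coisotropic submanifolds of holomorphic Poisson manifolds, and Kirchhoff-Lukat and Zambon \cite{KZ}, who give an obstruction map for space-filling branes in symplectic manifolds. We know of no earlier proof of Theorem \ref{main} for arbitrary branes.

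\subsection{Organization of the paper}
Sections \ref{courant} and \ref{branes} fix notation. In \S\ref{functor} we recall the definition of $\Def_{\B}$ and derive the equation $Q_s=0$. Theorem \ref{main} is proved in \S\ref{obstructions}. The last two sections are not needed for that proof: \S\ref{first} treats Theorem \ref{tangent}, and \S\ref{example} exhibits a brane covered by Theorem \ref{main} but not by \cite[Theorem 4]{Co}.

\section{The Courant algebroid and its formal symmetries}\label{courant}

For a manifold $X$, put $\TT X=TX\oplus T^{\vee}X$ and $E=\Cinf(\TT X)$. The pairing and the Dorfman bracket on $E$ are
\begin{align*}
\la(\xi,a),(\eta,b)\ra&=\tfrac12\big(a(\eta)+b(\xi)\big),\\
\db{(\xi,a),(\eta,b)}&=\big([\xi,\eta],\pounds(\xi)b-\iota(\eta)da\big).
\end{align*}
We write $x\cdot f$ for the derivative of a function $f$ along the vector field component of $x\in E$, and set
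\[T(x,y,z)=\la\db{x,y},z\ra.\]
We use the standard Courant algebroid identities \cite[\S2]{G}. The operator $\db{x,\cdot}$, acting on functions by $f\mapsto x\cdot f$, is a derivation of the bracket, of the pairing, and of multiplication by functions. Moreover $T(x,y,z)+T(y,x,z)=z\cdot\la x,y\ra$. Hence
\begin{align}
T(x,y,z)&=x\cdot\la y,z\ra-\la y,\db{x,z}\ra,\label{T2}\\
T(x,y,z)&=z\cdot\la x,y\ra-y\cdot\la x,z\ra+\la x,\db{y,z}\ra.\label{T1}
\end{align}

Let $A\in\Art$ have maximal ideal $\m$. Tensor products are over $\R$, and all operations are extended linearly over $A$ and over $\C$. For $s=(\xi,u)\in\m\otimes E$, define an operator on $A\otimes E$ by
\[g_s=e^ue^{\xi},\qquad e^{\xi}=\exp\db{(\xi,0),\cdot},\qquad e^u=\exp\db{(0,u),\cdot}.\]
The series are finite because $\m$ is nilpotent. Explicitly, $e^u(\eta,b)=(\eta,b-\iota(\eta)du)$, while $e^{\xi}=\exp\pounds(\xi)$, which also acts on functions and forms. Since the exponential of a nilpotent derivation is an automorphism,
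\begin{equation}\label{auto}
g_s(fx)=(e^{\xi}f)\,g_sx,\qquad \la g_sx,g_sy\ra=e^{\xi}\la x,y\ra,\qquad \db{g_sx,g_sy}=g_s\db{x,y}.
\end{equation}

\section{Generalized complex structures and branes}\label{branes}

A \emph{GC structure} is an orthogonal bundle endomorphism $\J$ of $\TT X$ with $\J^2=-1$, whose $+i$-eigenbundle $L$ is involutive for the Dorfman bracket. As $L$ is isotropic, $T$ vanishes on triples of sections of $L$. For $s\in\m\otimes E$ put
\[\J_s=g_s\J g_s^{-1}.\]
This operator equals $\J$ modulo $\m$ and has square $-1$. By (\ref{auto}) it is linear over $A\otimes\Cinf(X)$ and orthogonal, hence also skew-symmetric. Its $+i$-eigenspace is $g_s(A\otimes\Cinf(L))$, so (\ref{auto}) also shows that
\begin{equation}\label{integrable}
T\text{ vanishes on the $+i$-eigenspace of }\J_s.
\end{equation}

Let $Z\subset X$ be a submanifold. Submanifolds are taken to be closed and embedded, so that sections and forms extend from $Z$ to $X$, as is assumed throughout \cite{Co}. Let $\rho$ denote the pull-back of functions and forms to $Z$. A Hermitian line bundle with unitary connection $\mathcal L$ on $Z$ is presented on an open cover $\{W_{\alpha}\}$ by real functions $c_{\alpha\beta}$ and real 1-forms $a_{\alpha}$ such that
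\[c_{\beta\gamma}-c_{\alpha\gamma}+c_{\alpha\beta}\in\mathbb Z,\qquad a_{\beta}-a_{\alpha}=dc_{\alpha\beta}.\]
Its curvature is the closed 2-form $F$ with $F|_{W_{\alpha}}=da_{\alpha}$. The pair $\B=(Z,\mathcal L)$ determines a maximal isotropic subbundle
\[\TT\B=\{(\xi,a)\in\TT X|_Z:\ \xi\in TZ,\ a|_{TZ}=\iota(\xi)F\}.\]

\begin{definition}
The pair $\B$ is a \emph{GC brane} if $\J(\TT\B)=\TT\B$.
\end{definition}

Fix a GC brane $\B$, and let $K\subset E$ be the space of sections whose restriction to $Z$ lies in $\TT\B$. It has three elementary properties.
\begin{enumerate}
\item[(K1)] A section $x\in E$ lies in $K$ if and only if $\rho\la x,K\ra=0$.
\item[(K2)] Every section of the dual bundle $\TT\B^{\vee}$ is of the form $\rho\la n,\cdot\ra$ with $n\in E$.
\item[(K3)] $K$ is closed under the Dorfman bracket. In particular $\rho T$ vanishes on $K$.
\end{enumerate}
The first two hold because $\TT\B$ is maximal isotropic and the pairing is nondegenerate. For the third, let $(\xi,a),(\eta,b)\in K$. Then $[\xi,\eta]$ is tangent to $Z$, and $dF=0$ gives
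\[\rho\big(\pounds(\xi)b-\iota(\eta)da\big)=\pounds(\xi)\iota(\eta)F-\iota(\eta)\pounds(\xi)F=\iota([\xi,\eta])F.\]

Write $\TT\B\otimes\C=l\oplus\bar l$, where $l$ is the $+i$-eigenbundle of $\J$, and put
\[K^+=(K\otimes\C)\cap\Cinf(L).\]
The space $K^+$ is closed under the bracket. Every section of $l$ extends to an element of $K^+$, and this makes $l$ a Lie algebroid over $Z$ \cite{G,KL}. We evaluate forms on $\TT\B$ and on $l$ on elements of $K$ and $K^+$ by restricting these to $Z$. By definition, $H^{\bullet}(\B)$ is the cohomology of the Lie algebroid complex $(\Cinf(\Lambda^{\bullet}l^{\vee}),\delta)$. In low degrees, $\delta f(x)=x\cdot f$ and
\begin{align}
\delta\theta(x,y)={}&x\cdot\theta(y)-y\cdot\theta(x)-\theta(\db{x,y}),\notag\\
\delta\omega(x,y,z)={}&x\cdot\omega(y,z)-y\cdot\omega(x,z)+z\cdot\omega(x,y)\notag\\
&+\omega(x,\db{y,z})-\omega(y,\db{x,z})+\omega(z,\db{x,y}).\label{delta}
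\end{align}
Finally, define an $\R$-linear map
\[\mu:E\to\Cinf(l^{\vee}),\qquad \mu(t)=\rho\la t,\cdot\ra|_l.\]
Each $\theta\in\Cinf(l^{\vee})$ is the restriction of a unique real form on $\TT\B$, namely $\theta\oplus\bar\theta$. So (K2) and (K1) show that $\mu$ is surjective with kernel $K$.

\section{The deformation functor}\label{functor}

For $s\in\m\otimes E$ define
\[Q_s(x,y)=\rho\la\J_sx,y\ra\qquad(x,y\in K).\]
Since $\J_s$ is skew-symmetric and linear over functions, $Q_s$ is a 2-form on $\TT\B$ with coefficients in $A$. The following is Collier's definition, written in this notation.

\begin{definition}[\cite{Co}]\label{def}
An \emph{$A$-deformation} of $\B$ is a triple
\[\hat\B=(\hat\rho,\{\hat c_{\alpha\beta}\},\{\hat a_{\alpha}\})=(\rho e^{\xi},\{c_{\alpha\beta}+f_{\alpha\beta}\},\{a_{\alpha}+v_{\alpha}\}),\]
where the vector field $\xi$ on $X$, the functions $f_{\alpha\beta}$ on $W_{\alpha}\cap W_{\beta}$ and the 1-forms $v_{\alpha}$ on $W_{\alpha}$ have coefficients in $\m$, and
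\[f_{\beta\gamma}-f_{\alpha\gamma}+f_{\alpha\beta}=0,\qquad v_{\beta}-v_{\alpha}=df_{\alpha\beta}.\]
\begin{enumerate}
\item Choose such a $\xi$, open sets $U_{\alpha}\subset X$ with $U_{\alpha}\cap Z=W_{\alpha}$, and $u_{\alpha}\in\m\otimes\Omega^1(U_{\alpha})$ with $\rho u_{\alpha}=v_{\alpha}$. The deformation is \emph{compatible} with $\J$ if, for some such choice, $Q_{(\xi,u_{\alpha})}=0$ over each $W_{\alpha}$.
\item An \emph{isomorphism} $\hat\B\to\hat\B'$ consists of $\tau\in\m\otimes\Cinf(TZ)$ and $h_{\alpha}\in\m\otimes\Cinf(W_{\alpha})$ such that
\[\hat\rho'=e^{\tau}\hat\rho,\qquad e^{\tau}\hat c_{\alpha\beta}-\hat c'_{\alpha\beta}=h_{\beta}-h_{\alpha},\qquad e^{\tau}\hat a_{\alpha}-\hat a'_{\alpha}=dh_{\alpha}.\]
\item For a complex function $f$ on $X$, put $x_f=\J(0,d\,\mathrm{Re}f)+(0,d\,\mathrm{Im}f)$. If $f$ has coefficients in $\m$ and $x_f=(\eta,b)$, the \emph{Hamiltonian symmetry} of $f$ sends $\hat\B$ to
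\[\Big(\hat\rho e^{\eta},\{\hat c_{\alpha\beta}\},\Big\{\hat a_{\alpha}+\hat\rho\int_0^1e^{r\eta}b\,dr\Big\}\Big).\]
\end{enumerate}
The set $\Def_{\B}(A)$ consists of the compatible $A$-deformations modulo isomorphisms and Hamiltonian symmetries. Morphisms in $\Art$ act by change of coefficients.
\end{definition}

\begin{rem}
Collier shows that the condition in (1) holds for every choice once it holds for one. We will not need this.
\end{rem}

For $s=(\xi,u)\in\m\otimes E$, put
\[\B_s=(\rho e^{\xi},\{c_{\alpha\beta}\},\{a_{\alpha}+\rho u\}).\]
If $Q_s=0$, then $\B_s$ is compatible with $\J$ by definition. These deformations are the only ones we have to consider.

\begin{lemma}\label{global}
Every compatible $A$-deformation is isomorphic to $\B_s$ for some $s\in\m\otimes E$ with $Q_s=0$.
\end{lemma}

\begin{proof}
Take $\hat\B$, $\xi$ and $u_{\alpha}$ as in Definition \ref{def}(1). A partition of unity gives $h_{\alpha}\in\m\otimes\Cinf(W_{\alpha})$ with $f_{\alpha\beta}=h_{\beta}-h_{\alpha}$. The forms $v_{\alpha}-dh_{\alpha}$ agree on overlaps, so they are the restrictions of $\rho u$ for some $u\in\m\otimes\Omega^1(X)$. Put $s=(\xi,u)$. Then $\tau=0$ and $\{h_{\alpha}\}$ define an isomorphism $\hat\B\to\B_s$.

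On $U_{\alpha}$, the form $b=u_{\alpha}-u$ satisfies $\rho(db)=0$. Hence $e^b$ preserves $A\otimes K$ as well as the pairing. Since $\J_s=e^{-b}\J_{(\xi,u_{\alpha})}e^b$, we get $Q_s(x,y)=Q_{(\xi,u_{\alpha})}(e^bx,e^by)=0$ over $W_{\alpha}$.
\end{proof}

\section{Obstructions and Lie algebroid cohomology}\label{obstructions}

In this section $\epsilon\in\m$ is a nonzero element with $\epsilon\m=0$, so that $A\to A/\R\epsilon$ is a small extension. We first describe the error left by a solution of $Q_s=0$ modulo $\epsilon$, and then show how it can be changed.

\begin{proposition}\label{cocycle}
Suppose that $s\in\m\otimes E$ satisfies $Q_s=\epsilon\omega$, where $\omega$ is a real 2-form on $\TT\B$. Then
\begin{enumerate}
\item $\omega=0$ if and only if $\omega|_l=0$;
\item $\delta(\omega|_l)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout the proof we complexify $E$ and $K$. For $x\in K$, use (K2) to choose $n_x\in E$ with
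\[\rho\la n_x,y\ra=\omega(x,y)\qquad\text{for all }y\in K.\]
The element $\J_sx-\J x-\epsilon n_x$ of $\m\otimes E$ is orthogonal to $K$ along $Z$. By (K1),
\begin{equation}\label{key}
\J_sx-\J x\ \in\ \epsilon n_x+\m\otimes K.
\end{equation}

(1) Since $\epsilon\m=0$, the form $\rho\la\cdot,\cdot\ra$ vanishes on $\epsilon E+\m\otimes K$. Both $\J_s$ and $\J$ are orthogonal, so for $x,y\in K$ equation (\ref{key}) gives
\[0=\rho\la\J_sx-\J x,\ \J_sy-\J y\ra=-\epsilon\big(\omega(x,\J y)+\omega(y,\J x)\big).\]
If $x|_Z$ lies in $l$ and $y|_Z$ lies in $\bar l$, the right-hand side is $2i\epsilon\,\omega(x,y)$. Thus $\omega$ vanishes on $l\times\bar l$. As $\omega$ is real, $\omega|_{\bar l}$ is the conjugate of $\omega|_l$, and (1) follows.

(2) For $x\in K^+$, let $\hat x=\frac12(x-i\J_sx)$ be its projection to the $+i$-eigenspace of $\J_s$. By (\ref{key}),
\[\hat x=k_x-\tfrac i2\epsilon n_x\qquad\text{with }k_x\in x+\m\otimes K.\]
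Let $x,y,z\in K^+$. We have $T(\hat x,\hat y,\hat z)=0$ by (\ref{integrable}), and $\rho T(k_x,k_y,k_z)=0$ by (K3). Expanding the first equation by trilinearity, and using $\epsilon\m=0$, leaves
\[\rho T(n_x,y,z)+\rho T(x,n_y,z)+\rho T(x,y,n_z)=0.\]
The vector field components of $x,y,z$ are tangent to $Z$, and their Dorfman brackets lie in $K^+$. So (\ref{T1}), (\ref{T2}) and the definition of $T$ give, respectively,
\begin{align*}
\rho T(n_x,y,z)&=z\cdot\omega(x,y)-y\cdot\omega(x,z)+\omega(x,\db{y,z}),\\
\rho T(x,n_y,z)&=x\cdot\omega(y,z)-\omega(y,\db{x,z}),\\
\rho T(x,y,n_z)&=\omega(z,\db{x,y}).
\end{align*}
These are the six terms of $\delta\omega(x,y,z)$ in (\ref{delta}).
\end{proof}

\begin{lemma}\label{linear}
For all $s\in\m\otimes E$ and $t\in E$,
\[Q_{s+\epsilon t}|_l=Q_s|_l-2i\epsilon\,\delta\mu(t).\]
\end{lemma}

\begin{proof}
Put $D=\db{t,\cdot}$. Since $\epsilon\m=0$, we have $g_{s+\epsilon t}=(1+\epsilon D)g_s$, and therefore $\J_{s+\epsilon t}=\J_s+\epsilon(D\J-\J D)$. For $x,y\in K^+$,
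\[\la(D\J-\J D)x,y\ra=\la D\J x,y\ra+\la Dx,\J y\ra=2i\,T(t,x,y).\]
By (\ref{T1}), $\rho T(t,x,y)=-\delta\mu(t)(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every nonzero proper ideal of $A$ contains a nonzero element annihilated by $\m$. By induction on the dimension of the kernel of $A\to\bar A$, we may therefore assume that $\bar A=A/\R\epsilon$, with $\epsilon$ as above.

By Lemma \ref{global}, a given class in $\Def_{\B}(\bar A)$ is represented by some $\B_{\bar s}$ with $Q_{\bar s}=0$. Lift $\bar s$ arbitrarily to $s\in\m\otimes E$. Then $Q_s$ vanishes modulo $\epsilon$, say $Q_s=\epsilon\omega$, and $\omega|_l$ is closed by Proposition \ref{cocycle}(2). Since $H^2(\B)=0$ and $\mu$ is surjective, there is a $t\in E$ with
\[\omega|_l=2i\,\delta\mu(t).\]
The element $s'=s+\epsilon t$ is another lift of $\bar s$, and $Q_{s'}|_l=0$ by Lemma \ref{linear}. Proposition \ref{cocycle}(1), applied to $s'$, gives $Q_{s'}=0$. Hence $\B_{s'}$ is a compatible $A$-deformation which reduces to $\B_{\bar s}$.
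\end{proof}

\section{First order deformations}\label{first}

\begin{proof}[Proof of Theorem \ref{tangent}]
Let $A=\R[\epsilon]/(\epsilon^2)$. By Lemma \ref{global}, every class is represented by some $\B_{\epsilon t}$ with $t\in E$ and $Q_{\epsilon t}=0$. By Proposition \ref{cocycle}(1) and Lemma \ref{linear} with $s=0$, this equation is equivalent to $\delta\mu(t)=0$.

Let $t'-t=(\eta,b)$. The conditions for $(\epsilon\tau,\{\epsilon h_{\alpha}\})$ to be an isomorphism $\B_{\epsilon t}\to\B_{\epsilon t'}$ are
\[\eta|_Z=\tau,\qquad \iota(\tau)(a_{\beta}-a_{\alpha})=h_{\beta}-h_{\alpha},\qquad \pounds(\tau)a_{\alpha}-\rho b=dh_{\alpha}.\]
The second says that the functions $\iota(\tau)a_{\alpha}-h_{\alpha}$ glue to a function $h$ on $Z$. The third then reads $\rho b=\iota(\tau)F+dh$. Thus
\begin{equation}\label{iso}
\B_{\epsilon t}\cong\B_{\epsilon t'}\quad\Longleftrightarrow\quad t'-t\in K+(0,d\Cinf(X)).
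\end{equation}
The Hamiltonian symmetry of $\epsilon f$ replaces $t$ by $t+x_f$, and the sections $x_f$ with $f$ purely imaginary make up $(0,d\Cinf(X))$. So two solutions $t,t'$ define the same class exactly when $t'-t\in K+x_f$ for some $f$. Finally, $\mu$ is surjective with kernel $K$, and the skew-symmetry of $\J$ gives $\mu(x_f)=-\frac i2\delta(\rho f)$. Therefore $[\B_{\epsilon t}]\mapsto[\mu(t)]$ is a bijection onto $H^1(\B)$.
\end{proof}

\section{Example: a brane along a type change locus}\label{example}

We finish with a brane for which $H^2(\B)=0$ but whose deformations are not locally trivializable. On $X=\C^2$, with coordinates $(z,w)$, let $L$ be spanned by
\[e_1=(\partial_{\bar z},0),\quad e_2=(-w\partial_z,dw),\quad e_3=(w\partial_w,dz),\quad e_4=(\partial_{\bar w},0).\]
The only nonzero brackets among these sections are $\db{e_3,e_2}=-\db{e_2,e_3}=e_2$. This is the GC structure of the holomorphic Poisson bivector $w\,\partial_z\wedge\partial_w$ (see \cite{G}). The line $Z=\{w=0\}$, with the trivial line bundle and connection, is a GC brane $\B$, and $l$ is spanned by $e_1|_Z$ and $e_2|_Z$. We have
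\[\delta\theta(e_1,e_2)=\partial_{\bar z}\big(\theta(e_2)\big).\]
Since $\partial_{\bar z}$ is surjective on smooth complex functions on $\C$, it follows that $H^2(\B)=0$. Theorem \ref{main} therefore applies.

The section $t=(\partial_w+\partial_{\bar w},0)$ satisfies $\delta\mu(t)=0$, so $\B_{\epsilon t}$ is a compatible first order deformation. Local trivializability would make it isomorphic, near each point of $Z$, to some $\B_{\epsilon t'}$ for which $\db{t',\cdot}$ commutes with $\J$. For such a $t'$ we have $T(t',e_3,e_2)=0$. The vector field components of $e_2$ and $e_3$ vanish on $Z$, so (\ref{T1}) gives $\rho\la t',e_2\ra=0$. Thus the real vector field component of $t'$ is tangent to $Z$. That of $t$ is nowhere tangent to $Z$, so by (\ref{iso}) no such isomorphism exists.

\end{document}
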